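\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\cG{\mathcal{G}}
\def\cD{\mathcal{D}}
\def\cZ{\mathcal{Z}}
\def\ovK{\overline{K}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Counting $S$-integral preperiodic points]{The number of $S$-integral preperiodic points for monomial semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cG$ be a semigroup generated by finitely many monomials over a number field. Young showed that the number of preperiodic points for $\cG$ which are $S$-integral relative to a non-preperiodic point $\beta$ is bounded in terms of the degree $D$ of $\beta$. We prove that this number is at most exponential in $D$, and that this is essentially best possible: for certain semigroups over $\Q$ it reaches $\exp(D^{1-o(1)})$. For generators of equal degree our upper and lower bounds differ by one iteration of the logarithm in the $o(1)$ term. If no power of $\beta$ lies in the group generated by the coefficients, we obtain a bound polynomial in $D$.
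\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, an algebraic closure $\ovK$, and a finite set $S$ of places of $K$ which includes the archimedean places. A point $\alpha\in\P^1(\ovK)$ is \emph{$S$-integral relative to} $\beta\in\P^1(\ovK)$ if, at every place of $\ovK$ not above $S$, the reductions of the $K$-conjugates of $\alpha$ are different from those of the $K$-conjugates of $\beta$.

A conjecture of Ih predicts that a rational map of degree at least $2$ has only finitely many preperiodic points which are $S$-integral relative to a given non-preperiodic point $\beta$. For power maps this is a theorem of Baker, Ih and Rumely \cite{BIR}. Grant and Ih \cite{GI} extended it to division points of finitely generated groups; see also \cite{HI}. Yap \cite{Yap} obtained a bound for power maps which depends on $\beta$ only through its degree. His bound grows exponentially with the degree. He suggested that the true growth is polynomial, and proved this after discarding a limited number of Galois orbits. Padhy and Rout \cite{PR} have similar results for backward orbits of power maps.

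We are concerned with \emph{monomial semigroups}, that is, semigroups under composition of the form
$$
\cG=\langle f_1,\ldots,f_s\rangle,\qquad f_i(z)=a_iz^{d_i},\quad a_i\in K^*,\quad d_i\in\Z,\quad |d_i|\ge2 .
$$
Write $f_{i_1\cdots i_n}=f_{i_n}\circ\cdots\circ f_{i_1}$, the empty composition being the identity. A point $\alpha$ is \emph{preperiodic} for $\cG$ if $f_{i_1\cdots i_n}(\alpha)=f_{i_1\cdots i_m}(\alpha)$ for some $i_1,\ldots,i_n$ and some $0\le m<n$. Let $N_S(\beta)$ be the number of preperiodic points for $\cG$ which are $S$-integral relative to $\beta$.

\begin{theorem}[Young \cite{Young}]\label{thm:Young}
For each $D\ge1$, the number $N_S(\beta)$ is effectively bounded as $\beta$ runs over the non-preperiodic points with $[K(\beta):K]\le D$.
\end{theorem}

No rate of growth in $D$ or $S$ is given in \cite{Young}, where the proof appeals twice to Northcott's theorem. Our aim is to find the rate of growth in $D$. Let
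$$
\Gamma=\{x\in\ovK^*: x^n\in a_1^{\Z}\cdots a_s^{\Z}\text{ for some }n\ge1\}
$$
be the division group of the coefficients. We call its rank $r$ the \emph{rank} of $\cG$. Let $P\ge2$ be an upper bound for the rational primes below the places of $S$. We write $\log^{(j)}$ for the $j$-th iterate of $x\mapsto\max(1,\log x)$, so that $\log^{(0)}x=x$.

\begin{theorem}\label{thm:main}
Let $\cG$ be a monomial semigroup of rank $r$ over $K$. There is an effectively computable $c\ge1$, depending only on $\cG$ and $K$, such that the following hold for every $S$, every $D\ge1$ and every non-preperiodic $\beta$ with $[K(\beta):K]\le D$.
\begin{enumerate}
\item[(a)] We have $N_S(\beta)\le P^c\exp(cD)$.
\item[(b)] If $r\ge1$ and $|d_1|,\ldots,|d_s|$ are powers of one integer, then
$$
N_S(\beta)\le P^c\exp\left(\frac{cD}{(\log^{(r-1)}D)^{1/c}}\right).
$$
\item[(c)] If $\beta\notin\Gamma$, then for every $\eps>0$ we have
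$$
N_S(\beta)\le C_\eps P^cD^{r+3+\eps},
$$
and the points counted form at most $C_\eps P^cD^{1+\eps}$ Galois orbits. Here $C_\eps$ is effectively computable in terms of $\cG$, $K$ and $\eps$.
\end{enumerate}
\end{theorem}

When $r=0$ every non-preperiodic point lies outside $\Gamma$, so the growth is polynomial. One might expect the same for every $\cG$. This is false, and in fact (a) and (b) are nearly optimal.

\begin{theorem}\label{thm:sharp}
Let $r\ge2$ and $\eps>0$, and let $S$ consist of $\infty$ and the first $r$ primes. There is a semigroup $\cG$ of rank $r$ over $\Q$, generated by finitely many monomials of the same positive degree, with the following property. For infinitely many $D$ there is a non-preperiodic $\beta$ with $[\Q(\beta):\Q]\le D$ such that the preperiodic points which are $S$-integral relative to $\beta$ form at least
$$
\exp\left(\frac{D}{(\log^{(r-2)}D)^{\eps}}\right)
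$$
Galois orbits.
\end{theorem}

Thus, if $C(D)$ is the least possible bound in Theorem~\ref{thm:Young}, then
$$
\limsup_{D\to\infty}\frac{\log\log C(D)}{\log D}\le1,
$$
and equality holds for some semigroups of rank $3$. Moreover there is no $j$ for which $D$ can be replaced by $D/\log^{(j)}D$ in (a), and in (b) the number $r-1$ of logarithms cannot be lowered. We do not know whether $\log C(D)=o(D)$ without the hypothesis on the degrees in (b). We also do not claim that the exponents in (c) are optimal.

The proof of Theorem~\ref{thm:main} starts, as in \cite{BIR,Yap,Young}, from the product formula, equidistribution and linear forms in logarithms. Modulo roots of unity, the preperiodic points are the rational points of a self-similar set $A\subset\R^r$. For $\beta\in\Gamma$, the size of $N_S(\beta)$ is governed by how close a rational point outside $A$ can be to $A$. Schleischitz \cite{Schl} bounded this distance in dimension one under the open set condition, and asked about higher dimensions. We need bounds in every dimension with arbitrary overlaps. For (b) we combine a pumping argument with exponential sums, in the spirit of Korobov's work \cite{Ko} on digits of fractions. For (c), the main obstacle is that $p$-adic linear forms in logarithms depend exponentially on the local degree. We avoid it by comparing $\beta$ with its Frobenius conjugates, a device familiar from \cite{ADv,Sca}. For Theorem~\ref{thm:sharp} we make $\cG$ simulate a finite automaton which reads the digits of a rational vector and halts only after a very long time. Automata were encoded in iterated function systems, for a different purpose, by Dube \cite{Du}.

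Section~\ref{sec:prelim} collects notation and the results we quote. Section~\ref{sec:equid} gives the equidistribution estimate, and Section~\ref{sec:struct} introduces the set $A$. The distance bounds occupy Section~\ref{sec:dist}. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{sec:main} and~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:main}, the letter $c$ denotes an effective positive constant which depends only on $\cG$ and $K$ and may change from line to line. The number $\eps>0$ is small, and we freely replace it by a fixed multiple. Implied constants are effective and depend only on $\cG$, $K$ and, where it appears, $\eps$. We write $\mu_n$ and $\mu_\infty$ for the groups of $n$-th roots of unity and of all roots of unity.

\subsection{Heights and local distances}

For a place $w$ of a number field $E$, let $|\cdot|_w$ extend the usual or the $p$-adic absolute value of $\Q$, and fix an extension of it to $\ovK$. Put $D_E=[E:\Q]$ and $\nu_w=[E_w:\Q_w]/D_E$. The absolute logarithmic height is $h(x)=\sum_w\nu_w\log\max(1,|x|_w)$. Liouville's inequality states that
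\begin{equation}\label{eq:Liou}
-\nu_w\log|x-1|_w\le h(x)+\log2\qquad(x\in E,\ x\ne1).
\end{equation}
For distinct $x,y\in\ovK^*$ put
$$
\lambda_w(x,y)=\lambda_w(x/y,1)=\log\frac{\max(|x|_w,|y|_w)}{|x-y|_w}.
$$
The triangle inequality gives, whenever the terms are defined,
\begin{gather}
\lambda_w(x,y)\le\lambda_w(x^N,y^N)+\log N\qquad(N\ge1),\label{eq:power}\\
\min(\lambda_w(x,z),\lambda_w(y,z))\le\max(0,\lambda_w(x,y))+\log4.\label{eq:triangle}
\end{gather}
If $w$ is finite and $x,y$ have different reductions in $\P^1$, then $\lambda_w(x,y)=0$. Recall also that if $w\mid p$, then $|\zeta-1|_w\ge1/p$ for all $\zeta\in\mu_\infty\setminus\{1\}$.

We use the following theorem of Amoroso and David \cite{AD}, made explicit in \cite{AV}. The case $k=1$ is due to Dobrowolski.

\begin{theorem}\label{thm:AD}
If $g_1,\ldots,g_k\in E^*$ are multiplicatively independent, then
$$
h(g_1)\cdots h(g_k)\ge D_E^{-1}(2\log 3D_E)^{-c_k},
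$$
where $c_k$ is effectively computable in terms of $k$.
\end{theorem}

\subsection{The division group}\label{subsec:Gamma}

The group $\Gamma_K=\Gamma\cap K^*$ consists of units outside a fixed finite set of places, so it is finitely generated of rank $r$. Let $\tau$ be the number of roots of unity in $K$. By a theorem of Schinzel \cite[Theorem~2]{Sch}, if $a\in K^*$ and $X^n-a$ has abelian Galois group over $K$, then $a^\tau$ is an $n$-th power in $K$. Hence $x^\tau\in\Gamma_K\mu_\infty$ for all $x\in\Gamma\cap K(\mu_\infty)$, and the latter group is finitely generated modulo $\mu_\infty$. Adjoining generators to $K$ does not change $K(\mu_\infty)$. So after a fixed finite extension of $K$ we may assume that
\begin{equation}\label{eq:sat}
\mu_{12}\subset K\qquad\text{and}\qquad\Gamma\cap K(\mu_\infty)=\Gamma_K\mu_\infty .
\end{equation}
It suffices to prove Theorem~\ref{thm:main} over this extension, since integrality is preserved, the degree of $\beta$ does not increase, and Galois orbits can only split. From now on $\Gamma_K$ and $\tau$ refer to the enlarged field.

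Let $u_1,\ldots,u_r$ be a basis of $\Gamma_K$ modulo torsion. Taking exponents gives a homomorphism $\pi:\Gamma\to\Q^r$ with kernel $\mu_\infty$ and $\pi(\Gamma_K)=\Z^r$. For any finitely generated $G\subset\ovK^*$ the height extends to a norm on $G\otimes\R$, because the logarithmic embedding of $G$ has finite kernel and discrete image. In particular
\begin{equation}\label{eq:norm}
\|\pi(\gamma)\|\ll h(\gamma)\ll\|\pi(\gamma)\|\qquad(\gamma\in\Gamma),
\end{equation}
where $\|\cdot\|$ is the Euclidean norm. When working at a given finite place, we may assume that $u_1,\ldots,u_{r-1}$ are units there. This needs a change of basis at only finitely many places of $K$, so it does not affect our constants.

\begin{lemma}\label{lem:basis}
Let $E/K$ be finite, let $\eta\in E^*\setminus\Gamma$ and let $\gamma\in\Gamma$. The group $G$ generated by $u_1,\ldots,u_r,\eta$ has a basis $g_0,\ldots,g_r$ such that
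$$
D_E^{-1-\eps}\ll h(g_0)\cdots h(g_r)\ll h(\eta/\gamma),
$$
and such that the exponents of any $g\in G$ in this basis are $O(D_E^2h(g))$.
\end{lemma}

\begin{proof}
Identify $G$ with $\Z^{r+1}$ using the given generators, and let $V$ be the volume of the unit ball of $h$ in $\R^{r+1}$. This ball meets $\R^r\times\{0\}$ in a fixed convex body, and contains a point with last coordinate $1/h(\eta/\gamma)$. Hence $V\gg1/h(\eta/\gamma)$. By Minkowski's second theorem, in its form for bases \cite[Chapters~V and~VIII]{Ca}, there is a basis with $\prod h(g_i)\ll1/V$. The lower bound is Theorem~\ref{thm:AD}.

If $g=\prod g_i^{b_i}\ne1$, the ball contains the vectors $\pm g/h(g)$ and $\pm g_l/h(g_l)$ for $l\ne i$. Comparing the volume of their convex hull with $V$ gives
$$
|b_i|\ll Vh(g)\prod_{l\ne i}h(g_l)\ll h(g)/h(g_i)\ll D_E^2h(g).\qedhere
$$
\end{proof}

\subsection{Linear forms in logarithms}

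Put $N_w=2$ if $w$ is archimedean, and $N_w=p^{[E_w:\Q_p]}$ if $w\mid p$. The following is a weakened form of the theorems of Matveev \cite[Corollary~2.3]{Mat} and Yu \cite[Main Theorem]{Yu}.

\begin{theorem}\label{thm:LF}
Suppose $\mu_{12}\subset E$, and let $w$ be a place of $E$. Let $g_1,\ldots,g_k\in E^*$ be multiplicatively independent, and units at $w$ if $w$ is finite. Let $B\ge3$, and let $b_1,\ldots,b_k$ be integers, not all zero, with $|b_i|\le B$. Then
$$
\lambda_w(g_1^{b_1}\cdots g_k^{b_k},1)\le(N_w\log3D_E)^{c_k}D_E^{k+2}\,h(g_1)\cdots h(g_k)\log B,
$$
where $c_k$ is effectively computable in terms of $k$.
\end{theorem}

Here we have bounded Matveev's parameters $\max(D_Eh(g_i),|\log g_i|,0.16)$ by means of Dobrowolski's inequality. A numerical version of Yu's bound in this shape, for $p\ge5$, is \cite[Theorem~3.1]{BGH}. Yu assumes $k\ge2$, but the case $k=1$ is elementary. Indeed, $|g_1^M-1|_w\le p^{-2}$ for some $1\le M\le N_w^2$, so $|g_1^{b_1}-1|_w\ge|b_1|_w|g_1^M-1|_w$, and \eqref{eq:Liou} and Theorem~\ref{thm:AD} apply.

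\begin{lemma}\label{lem:sep}
If $\gamma\in\Gamma\setminus\{1\}$ and $\gamma^n\in K$, then at every place $w$ above $S$,
$$
\lambda_w(\gamma,1)\ll P^c\log\big(n(3+h(\gamma))\big).
$$
\end{lemma}

\begin{proof}
If $\gamma$ is a root of unity, its order is at most $n\tau$, and $\lambda_w(\gamma,1)\le\log(n\tau)$. Otherwise $1\ne\gamma^{n\tau}=\prod u_i^{b_i}$ with $b_i\ll nh(\gamma)$. If $w$ is finite we may assume $|\gamma|_w=1$, and then $u_r$ is a unit at $w$ or $b_r=0$. Now use \eqref{eq:power} and Theorem~\ref{thm:LF} with $E=K$.
\end{proof}

\section{Quantitative equidistribution of division points}\label{sec:equid}

Galois orbits in $\Gamma$ are very close to being regular polygons.

\begin{lemma}\label{lem:orbit}
Let $\cZ$ be the set of $K$-conjugates of $\alpha\in\Gamma$. There is an integer $n\ge1$ with $\alpha^n\in K$ and $|\cZ|\gg n^{1-\eps}$, such that the indicator function of $\cZ$ is a sum, with signs, of $O(n^\eps)$ indicator functions of cosets of subgroups of $\mu_n$ contained in $\alpha\mu_n$.
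\end{lemma}

\begin{proof}
By Kummer theory the conjugates of $\alpha$ over $K(\mu_\infty)$ form a set $\alpha\mu_M$, and $\alpha^M\in K(\mu_\infty)$. By \eqref{eq:sat} we have $\alpha^M=b\xi$ with $b\in\Gamma_K$ and $\xi$ a root of unity, say of order $Q$. Then $\cZ$ consists of all $z$ such that $z^M/b$ is a $K$-conjugate of $\xi$. Put $n=MQ$. We have $\alpha^n\in K$ and $|\cZ|\gg M\varphi(Q)\ge\varphi(n)\gg n^{1-\eps}$.

Choose $f$ with $K\cap\Q(\mu_\infty)\subset\Q(\mu_f)$. The conjugates of $\xi$ are the $\xi^j$ with $j$ prime to $Q$ and lying in certain classes modulo $\gcd(f,Q)$. Removing the coprimality condition by M\"obius inversion writes this set as a signed sum of at most $f2^{\omega(Q)}\ll n^\eps$ cosets of subgroups of $\mu_Q$. Now take preimages under $z\mapsto z^M/b$.
\end{proof}

For each orbit $\cZ$ we fix the integer $n$ produced by this proof, and call it the \emph{level} of $\cZ$. If $L/K$ is finite, $S_L$ denotes the set of places of $L$ above $S$. Note that $\sum_{w\in S_L}\nu_w\le P$.

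\begin{prop}\label{prop:key}
Let $\cZ$ be the Galois orbit of $\alpha\in\Gamma$, of level $n$. Let $\beta\in\ovK^*\setminus\cZ$ and $L=K(\beta)$, and suppose that $\lambda_w(z,\beta)=0$ for all $z\in\cZ$ and all places $w\notin S_L$ of $L$. Put $T_w(\cZ)=\max(0,\max_{z\in\cZ}\lambda_w(z,\beta))$. Then
$$
n\,h(\alpha/\beta)\ll n^\eps\Big(1+\sum_{w\in S_L}\nu_wT_w(\cZ)\Big).
$$
\end{prop}

\begin{proof}
All $z\in\cZ$ satisfy $|z|_w=|\alpha^n|_w^{1/n}$. The product formula for $\prod_{z\in\cZ}(\beta-z)\in L^*$ therefore gives
\begin{equation}\label{eq:PF}
|\cZ|\,h(\alpha/\beta)=\sum_{w\in S_L}\nu_w\sum_{z\in\cZ}\lambda_w(z,\beta).
\end{equation}

Let $w$ be finite, and let $z_0\in\cZ$ be nearest to $\beta$. For $z\ne z_0$ the ultrametric inequality gives $\lambda_w(z,\beta)\le\lambda_w(z,z_0)$. Hence the inner sum in \eqref{eq:PF} is at most
$$
T_w(\cZ)-\sum_{\zeta\in\mu_n\setminus\{1\}}\log|1-\zeta|_w=T_w(\cZ)-\log|n|_w .
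$$
The terms $-\log|n|_w$ contribute at most $\log n$ to \eqref{eq:PF}.

Let $w$ be archimedean. On the circle $|z|=|\alpha|_w$ we have $\lambda_w(z,\beta)=-\log|1-\rho e^{i\theta}|$, where $\rho\le1$ is fixed and $\theta=\arg(z/\beta)\in[-\pi,\pi]$. This function has mean zero, is at least $-\log2$, and decreases with $|\theta|$. It exceeds $\log n$ only if $|\theta|<\pi/(2n)$, and so at no more than one point of $\cZ$. Its truncation $g=\min(\lambda_w(\cdot,\beta),\log n)$ has mean at most zero and total variation at most $2\log2n$. The sum of $g$ over a regular $N$-gon differs from $N$ times its mean by at most the total variation. By Lemma~\ref{lem:orbit}, the inner sum in \eqref{eq:PF} is thus at most $T_w(\cZ)+O(n^\eps)$. Since $|\cZ|\gg n^{1-\eps}$, the result follows.
\end{proof}

\section{Structure of the set of preperiodic points}\label{sec:struct}

The points $0$ and $\infty$ are always preperiodic, and we ignore them from now on. Under $\pi$, the action of $f_i$ on $\Gamma$ becomes the affine map
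$$
F_i:\R^r\to\R^r,\qquad F_i(y)=d_iy+\pi(a_i).
$$
The $F_i^{-1}$ are contractions, so there is a unique non-empty compact set $A$ with $A=\bigcup_iF_i^{-1}(A)$. It lies in every non-empty compact set which all the $F_i^{-1}$ map into itself \cite{Hu}. Clearly
\begin{equation}\label{eq:dist}
\dist(y,A)=\min_i|d_i|^{-1}\dist(F_i(y),A).
\end{equation}
The next lemma is a form of the familiar fact that the rational points of such a set are those with an eventually periodic address; compare \cite{FS,Schl}. It does not use \eqref{eq:sat}.

\begin{lemma}\label{lem:struct}
A point $\alpha\in\ovK^*$ is preperiodic if and only if $\alpha\in\Gamma$ and $\pi(\alpha)\in A$. Moreover $A$ is the set of points having a bounded trajectory under some infinite sequence of the $F_i$. In particular, preperiodic points have height $O(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:dist}, a point of $A$ has a trajectory inside $A$, while every trajectory starting outside $A$ is unbounded. If $\alpha$ is preperiodic, then two monomials of different degrees with coefficients in $\Gamma$ agree at $\alpha$, so $\alpha\in\Gamma$. Repeating the cycle gives a bounded trajectory of $\pi(\alpha)$. Conversely, a bounded trajectory of $\pi(\alpha)$ gives by \eqref{eq:norm} a trajectory of $\alpha$ of bounded height in $K(\alpha)$, and this must repeat a value.
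\end{proof}

\begin{prop}\label{prop:inGamma}
Let $\beta\in\Gamma$ be non-preperiodic, and put $\delta=\min(1,\dist(\pi(\beta),A))$. Then $N_S(\beta)\ll P^c\delta^{-2-\eps}$.
\end{prop}

\begin{proof}
Let $\alpha$ be preperiodic and $S$-integral relative to $\beta$, and put $\gamma=\alpha/\beta\in\Gamma$. Then $h(\gamma)\gg\delta>0$ by \eqref{eq:norm} and Lemma~\ref{lem:struct}. For $\sigma\in\Gal(\ovK/K)$ and $w\notin S$ we have $\lambda_w(\sigma\gamma,1)=\lambda_w(\sigma\alpha,\sigma\beta)=0$. So Proposition~\ref{prop:key} applies to the orbit of $\gamma$, of level $n$ say, and the point $1$. With Lemma~\ref{lem:sep} it gives
$$
n\,h(\gamma)\ll P^cn^\eps\log(3+h(\gamma)).
$$
It follows in turn that $h(\gamma)\ll P^c$, that $h(\gamma^n)\ll P^cn^\eps$, and that $n\ll P^c\delta^{-1-\eps}$. For each $n$ there are thus $O(P^cn^\eps)$ possibilities for $\gamma^n\in\Gamma_K$, and $O(P^cn^{1+\eps})$ for $\gamma$. Summing over $n$ gives the result.
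\end{proof}

\section{Bounds on the distance to preperiodic points}\label{sec:dist}

\subsection{Points of the division group}

In this subsection $r\ge1$, and we bound the quantity $\delta$ of Proposition~\ref{prop:inGamma} from below.

\begin{theorem}\label{thm:dist}
Let $x\in\Q^r\setminus A$ have order $q$ in $\Q^r/\Z^r$. Then $-\log\dist(x,A)\le cq$. If $|d_1|,\ldots,|d_s|$ are powers of an integer $d\ge2$, then
$$
-\log\dist(x,A)\le\frac{cq}{(\log^{(r-1)}q)^{1/c}}.
$$
\end{theorem}

For the second assertion, write $\max|d_i|=d^J$. A \emph{tile} is a set $\pm d^lA+m$ with $0\le l<J$ and $m\in\Z^r$. Since $d^JA=\bigcup_i(d^J/d_i)(A-\pi(a_i))$, the set $d^tB$ is a finite union of tiles for every tile $B$ and every $t\ge0$. A set of bounded diameter meets $O(1)$ tiles. For $\kappa>0$ we define the $\Z^r$-periodic set
$$
Y_\kappa=\{z\in\R^r:0<\dist(z,B)<\kappa\text{ for some tile }B\}.
$$
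We first find holes in $Y_\kappa$ along rational subspaces. Integer and fractional parts of vectors are taken coordinatewise.

\begin{lemma}\label{lem:hole}
Let $0\le j<r$ and $Q\ge1$. Let $v_1,\ldots,v_j\in\Z^r$ have norm at most $Q$, and let $W$ be their orthogonal complement. Suppose $v_i\cdot y\in\Z$ for all $i$. Then there is $y'\in y+W$ such that, with $\kappa=\exp(-cQ^r)$, no point of $y+W$ within distance $\kappa$ of $y'$ belongs to $Y_\kappa$.
\end{lemma}

\begin{proof}
Let $B$ be a tile and $z\in(y+W)\setminus B$. To each $t\ge0$ attach the function
$$
\psi_t(u)=\min\big(1,\dist(\lfloor d^tz\rfloor+u,\,d^tB)\big),\qquad u\in[0,1)^r,
$$
and the numbers $v_i\cdot\{d^tz\}$. There are $O(1)$ possibilities for $\psi_t$, since $d^tB$ is a union of tiles, and the numbers are integers of size $O(Q)$. So the number of possible data is at most an integer $R\ll Q^r$, independent of $B$ and $z$.

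Let $t_0\ge0$, and suppose that $\dist(z,B)<d^{-t_0-R}$. Choose $t_0\le t<t'\le t_0+R$ with the same data, and put
$$
z^*=d^{-t}\big(\lfloor d^tz\rfloor+\{d^{t'}z\}\big).
$$
Then $z^*\in z+W$ and $\lfloor d^{t_0}z^*\rfloor=\lfloor d^{t_0}z\rfloor$. Evaluating $\psi_t=\psi_{t'}$ at $\{d^{t'}z\}$ gives
$$
\min(1,d^t\dist(z^*,B))=d^{t'}\dist(z,B)<1,
$$
so $\dist(z^*,B)\ge2\dist(z,B)$. Repeating this step finitely often, we obtain for any $z$ and $t_0$ as above a point $z'\in y+W$ with
\begin{equation}\label{eq:pump}
\|z'-z\|\le\sqrt r\,d^{-t_0},\qquad\dist(z',B)\ge d^{-t_0-R}.
\end{equation}

Now start from the closed ball of radius $1$ about $y$ in $y+W$, and treat in turn the $O(1)$ tiles $B$ within distance $2$ of $y$. Suppose the current ball has radius $\rho$. If the concentric ball of radius $\rho/2$ lies in $B$, pass to it. Otherwise it contains a point $z\notin B$. Take the least $t_0$ with $\sqrt r\,d^{-t_0}\le\rho/4$, and pass to the ball of radius $d^{-t_0-R}/2$ about the point $z'$ of \eqref{eq:pump}. In both cases the new ball lies in the old one and has radius $\gg d^{-R}\rho$. The final ball has radius at least $\kappa=\exp(-cQ^r)$, and every tile either contains it or is at distance at least $\kappa$ from it.
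\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
By \eqref{eq:dist} there is a trajectory of $x$ along which the distance to $A$ is multiplied at each step by one of the $|d_i|$. Its points are distinct and lie in the lattice $\Z^r+\Z x$, which has $O(q)$ points within distance $1$ of $A$. So the distance exceeds $1$ after $O(q)$ steps. This is the first assertion.

For the second, let $k$ be the largest integer with $\dist(x,A)\le d^{-3k}$. We may assume $k\ge1$, and we put $M=\max(2,q/k)$. For $0\le t\le2k$, the distance from $d^tx$ to some tile equals
\begin{equation}\label{eq:near}
\dist(d^tx,d^tA)=d^t\dist(x,A)\in(0,d^{-k}].
\end{equation}
These distances are distinct, whereas for a given point modulo $\Z^r$ only $O(1)$ numbers in $(0,1]$ are distances to tiles. Hence $1,d,\ldots,d^k$ occupy $\gg k$ classes modulo $q$.

The lattice $\Lambda=\{v\in\Z^r:v\cdot x\in\Z\}$ has index $q$ in $\Z^r$ and contains $q\Z^r$. For $0\le j<r$ let $v_{j+1}$ be a shortest vector of $\Lambda$ outside the span of $v_1,\ldots,v_j$. Put $Q_0=1$ and $Q_j=\|v_j\|$. Then $Q_0\le\cdots\le Q_r\le q\le Q_r^r$. We claim that
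\begin{equation}\label{eq:claim}
Q_{j+1}\le M^2\exp(cQ_j^r)\qquad(0\le j<r).
\end{equation}

Take $Q=Q_j$, and let $W$ and $\kappa$ be as in Lemma~\ref{lem:hole}. We may assume $\kappa<1/Q$. If $d^{-k}\ge\kappa$, then $k\ll Q^r$, and \eqref{eq:claim} follows from $Q_{j+1}\le q\le Mk$. So assume $d^{-k}<\kappa$. By \eqref{eq:near} we then have $d^tx\in Y_\kappa$ for $0\le t\le2k$.

The index $\Delta$ of $\Z v_1+\cdots+\Z v_j$ in $\Z^r\cap W^\perp$ is at most $Q^r$. Choose a non-empty $I\subset\{1,d,\ldots,d^k\}$ with $|I|\gg k/Q^r$ whose elements are distinct modulo $q$ and all congruent modulo $\Delta$. Fix $a_0\in I$, and let $y'$ be given by Lemma~\ref{lem:hole} for $y=a_0^2x$. For $v\in\Z^r\cap W^\perp$ we have $\Delta v\in\Lambda$, and so
\begin{equation}\label{eq:coset}
v\cdot(abx-y')\in\Z\qquad(a,b\in I,\ v\in\Z^r\cap W^\perp).
\end{equation}
No integer translate $z$ of $abx$ lies within $\kappa$ of $y'$. Indeed, for such a $z$ the integers $v_i\cdot(z-y')$ would vanish, as $\kappa Q<1$. Then $z\in(y+W)\cap Y_\kappa$, contrary to the choice of $y'$.

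Put $\rho=\kappa/\sqrt r$, and let $\chi$ be the $\Z^r$-periodisation of $z\mapsto\prod_{l=1}^r\max(0,1-|z_l|/\rho)$. We have just shown that $\chi(abx-y')=0$ for $a,b\in I$. In one variable the $u$-th Fourier coefficient of this function lies between $0$ and $\min(\rho,1/(\rho u^2))$. Hence the Fourier coefficients of $\chi$ satisfy
$$
\hat\chi(v)\ge0,\qquad\hat\chi(0)=\rho^r,\qquad\sum_{v\in\Z^r}\hat\chi(v)\|v\|^{1/2}\ll\rho^{-1/2}.
$$
For $v\in\Z^r\setminus W^\perp$, let $q_v\mid q$ be the denominator of $v\cdot x$. Then $q_vv\in\Lambda\setminus W^\perp$, so $q_v\ge Q_{j+1}/\|v\|$. By the Cauchy--Schwarz inequality and orthogonality,
$$
\Big|\sum_{a,b\in I}e^{2\pi i\,ab\,v\cdot x}\Big|^2\le|I|\sum_{a\bmod q}\Big|\sum_{b\in I}e^{2\pi i\,ab\,v\cdot x}\Big|^2\le\frac{|I|^2q^2}{q_v}.
$$
Now expand $\sum_{a,b\in I}\chi(abx-y')=0$ in Fourier series. By \eqref{eq:coset} the frequencies in $W^\perp$ contribute at least $\rho^r|I|^2$. Therefore
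$$
\rho^r|I|^2\ll|I|\,q\,Q_{j+1}^{-1/2}\rho^{-1/2}.
$$
This gives $Q_{j+1}\ll M^2Q^{2r}\kappa^{-2r-1}$, and proves \eqref{eq:claim}.

Since $M\ge2$, induction in \eqref{eq:claim} gives $\log^{(j-1)}Q_j\le M^c$ for $1\le j\le r$, and hence $\log^{(r-1)}q\le M^c$. If $M=q/k$, this is the required bound. If $M=2$, then $q\ll1$ and the first assertion suffices.
\end{proof}

\subsection{Points outside the division group}

Now let $\beta\in\ovK^*\setminus\Gamma$ and $L=K(\beta)$, with $[L:K]\le D$. Let $\alpha$ be preperiodic. Lemma~\ref{lem:basis} gives $h(\alpha/\beta)\gg D^{-1-\eps}$. As $h(\alpha)\ll1$, it follows that
\begin{equation}\label{eq:lower}
1+h(\beta)\ll D^{1+\eps}h(\alpha/\beta).
\end{equation}

\begin{theorem}\label{thm:local}
In this situation, if $\alpha^n\in K$ and $w\in S_L$, then
$$
\lambda_w(\alpha,\beta)\ll P^cD^{r+3+\eps}h(\alpha/\beta)\log2n .
$$
\end{theorem}

\begin{proof}
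Write $\lambda=\lambda_w(\alpha,\beta)$. By \eqref{eq:lower} we may assume $\lambda>\log P$. If $w$ is finite, let $v$ and $p$ be the places of $K$ and $\Q$ below it, and let $\cD\subset\Gal(\ovK/K)$ be the decomposition group of our extension of $w$. For finite $w$ we then have $|\beta/\alpha-1|_w=e^{-\lambda}<1/p$.

\smallskip
\emph{Case 1: $w$ is archimedean, or $w$ is finite and $\sigma\beta/\beta\in\mu_\infty$ for all $\sigma\in\cD$.}
Put $E=K(\beta^n)$. If $w$ is finite and $\sigma\in\cD$, then $\sigma(\beta^n)/\beta^n$ is a root of unity within $e^{-\lambda}$ of $1$, because $\sigma$ fixes $\alpha^n$. So it equals $1$, and $E_w=K_v$. Thus $N_w\le P^c$ for the field $E$, whether or not $w$ is finite.

Let $j=[L:E]$ and $\eta=N_{L/E}(\beta)$. Then $D_E\ll D/j$ and $\eta^n=\beta^{nj}$. In particular $\eta\notin\Gamma$, $h(\eta)=jh(\beta)$ and $h(\eta/\alpha^j)=jh(\alpha/\beta)$. With $N=nj\tau$, we have
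$$
g:=(\beta/\alpha)^N=\eta^{n\tau}u_1^{b_1}\cdots u_r^{b_r},\qquad b_i\ll N .
$$
By \eqref{eq:power} and \eqref{eq:lower}, it suffices to bound $\lambda_w(g^e,1)$ for some positive integer $e\ll1$.

Suppose first that $w$ is archimedean, or that all the $u_i$ are units at $w$. In the latter case $\eta$ is a unit too, since $g$ is. If $h(\alpha/\beta)\ge1$, we express $g$ in the basis $u_1,\ldots,u_r,\eta$. Otherwise $h(g)\le N$, and we use the basis of Lemma~\ref{lem:basis} with $\gamma=\alpha^j$. Either way the product of the heights is $O(jh(\alpha/\beta))$ and the exponents are $O(ND^2)$. Theorem~\ref{thm:LF} with $k=r+1$ gives
$$
\lambda_w(g,1)\ll P^c(D/j)^{r+3+\eps}\,jh(\alpha/\beta)\log(2nD),
$$
which is enough.

Suppose next that $w$ is finite, that $u_1,\ldots,u_{r-1}$ are units, and that $e=\ord_v(u_r)\ne0$. We may take $e>0$. Since $g$ is a unit, $e'=\ord_v(\eta)$ satisfies $n\tau e'=-eb_r$, so $e'\ll j$. The number $\eta'=\eta^eu_r^{-e'}$ is a unit at $w$ of height $O(j(1+h(\beta)))$, and $g^e=(\eta')^{n\tau}\prod_{i<r}u_i^{eb_i}$. Theorem~\ref{thm:LF} with $k=r$ gives
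$$
\lambda_w(g^e,1)\ll P^c(D/j)^{r+2+\eps}\,j(1+h(\beta))\log(2nD),
$$
and we conclude by \eqref{eq:lower}.

\smallskip
\emph{Case 2: $w$ is finite and $\cD$ does not stabilise $\beta\mu_\infty$.}
Let $q\le P^c$ be the size of the residue field of $v$. The elements of $\cD$ which induce $x\mapsto x^q$ on the residue field of $\ovK$ generate a dense subgroup, and the stabiliser of $\beta\mu_\infty$ is closed. So one of them, $\sigma$, has $\sigma\beta/\beta\notin\mu_\infty$. Put
$$
(\eta,\xi)=\begin{cases}(\sigma\beta/\beta,\ \sigma\alpha/\alpha)&\text{if }r\ge1,\\(\beta,\ \alpha)&\text{if }r=0,\end{cases}
\qquad\theta=\frac{\sigma\eta}{\eta^q},\qquad\zeta=\frac{\sigma\xi}{\xi^q}.
$$
Then $\xi$ is a root of unity and $\eta$ is not. Since $h(\sigma\eta)\ne h(\eta^q)$, the number $\theta$ is not a root of unity either. The root of unity $\zeta$ reduces to $1$, so its order is a power $p^t$ of $p$. Moreover $|\eta/\xi-1|_w\le e^{-\lambda}$, and hence $|\theta-\zeta|_w\le e^{-\lambda}<1/p$.

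Put $E=K(\theta)$. An element of $\cD$ which fixes $\theta$ moves $\zeta$ by less than $1/p$, and so fixes $\zeta$. Hence $\zeta\in E_w$ and $p^t\le2[E_w:\Q_p]$. Applying \eqref{eq:Liou} to $\theta^{p^t}$ now gives
$$
\lambda\le\nu_w^{-1}\big(p^th(\theta)+\log2\big)\le D_E\big(2h(\theta)+\log2\big).
$$
Here $h(\theta)\le(2q+2)h(\beta)$. Also $\theta$ lies in a field generated over $K$ by three conjugates of $\beta$, or by two if $r=0$, so $D_E\ll D^{r+2}$. We conclude by \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We begin with (c). Let $\beta\notin\Gamma$ and $L=K(\beta)$. Call a Galois orbit \emph{integral} if its points are preperiodic and $S$-integral relative to $\beta$. Let $\cZ$ be an integral orbit of level $n$, and let $\alpha\in\cZ$. Proposition~\ref{prop:key}, Theorem~\ref{thm:local} and \eqref{eq:lower} give $n\ll n^\eps P^cD^{r+3+\eps}$. Thus $n\le(PD)^c$, and factors $n^\eps$ or $\log2n$ may be replaced by $P^cD^\eps$.

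If $\alpha\ne\alpha'$ lie in integral orbits of levels $n$ and $n'$, then $(\alpha/\alpha')^{nn'}\in K$. So Lemma~\ref{lem:sep} gives $\lambda_w(\alpha,\alpha')\ll P^cD^\eps$ for $w\in S_L$. By \eqref{eq:triangle}, for each $w\in S_L$ we have $T_w(\cZ)\ll P^cD^\eps$ for all integral orbits $\cZ$, with at most one exception. Let $\nu(\cZ)$ be the sum of $\nu_w$ over those $w$ for which $\cZ$ is the exception. Then $\sum_\cZ\nu(\cZ)\le P$, and Proposition~\ref{prop:key} and Theorem~\ref{thm:local} give
$$
n\,h(\alpha/\beta)\ll P^cD^\eps\big(1+\nu(\cZ)D^{r+3}h(\alpha/\beta)\big).
$$
So every integral orbit satisfies one of the inequalities
$$
\text{(i)}\quad n\ll P^cD^{r+3+\eps}\nu(\cZ),\qquad\qquad\text{(ii)}\quad h(\alpha^n/\beta^n)\ll P^cD^\eps .
$$
Orbits of type (i) have $\nu(\cZ)>0$, so there are at most $|S_L|\ll PD$ of them. As $|\cZ|\le n$, they contain $O(P^cD^{r+3+\eps})$ points in all.

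For type (ii), \eqref{eq:lower} gives $n\ll P^cD^{1+\eps}$. For fixed $n$, the quotient of two possible values of $\alpha^n\in\Gamma_K$ has height $O(P^cD^\eps)$. By \eqref{eq:norm} there are $O(P^cD^\eps)$ such values. Each accounts for at most $n$ points, and by Lemma~\ref{lem:orbit} for $O(n^\eps)$ orbits of level $n$. So type (ii) contributes $O(P^cD^{2+\eps})$ points and $O(P^cD^{1+\eps})$ orbits. This proves (c), and with it (a) and (b) for $\beta\notin\Gamma$.

Now let $\beta\in\Gamma$ be non-preperiodic, so that $r\ge1$ and $\pi(\beta)\notin A$. The conjugates of $\beta$ differ from it by roots of unity, so
$$
[K(\beta):K]\,\pi(\beta)=\pi\big(N_{K(\beta)/K}(\beta)\big)\in\Z^r .
$$
Hence $\pi(\beta)$ has order $q\le D$ modulo $\Z^r$. The bounds of Theorem~\ref{thm:dist} are non-decreasing in $q$ when $c\ge1$. Inserting them in Proposition~\ref{prop:inGamma} gives (a) and (b). \qed

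\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Put $m=r-1$, and index the coordinates of $\R^r$ by $0,\ldots,m$, with first basis vector $e_0$. Fix an integer $k>\max(1,1/\eps)$, put $\Sigma=4k2^m$, and fix an integer $d\ge4\Sigma$ with $d\equiv4\pmod9$. Then $\log d>3$, and $d$ has order $3^{t-1}$ modulo $3^t$ for all $t\ge1$. The $t$-th \emph{digit} of $x\in[0,1)^r$ is the vector $\lfloor d\{d^{t-1}x\}\rfloor$.

\subsection*{The semigroup}

We define an automaton which reads vectors $b\in\{0,\ldots,d-1\}^r$. It has a \emph{safe state}, labelled $0$, in which it remains whatever it reads. It also has $k2^m$ \emph{working states}, labelled $4,8,\ldots,\Sigma$ in any order. A working state consists of a counter in $\Z/k\Z$ and flags $\phi_1,\ldots,\phi_m\in\{0,1\}$. In the initial state these are all zero.

Suppose the automaton reads $b$ in a working state. If $b_0\ge3$ it moves to the safe state, and if $b_0=1$ it halts. If $b_0\in\{0,2\}$, it does the following.
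\begin{enumerate}
\item It sets $\phi_i=1$ for each $i\ge1$ with $b_i\ne0$. If $b_0=2$, it adds $1$ to the counter.
\item We say that \emph{bell $0$ rings} if $b_0=2$ and the counter is now $0$. For $1\le i\le m$, \emph{bell $i$ rings} if bell $i-1$ rings and $\phi_i=0$.
\item If bell $m$ rings, it halts. Otherwise it resets $\phi_i$ to $0$ for each $i$ such that bell $i-1$ rings.
\end{enumerate}

To each step which does not halt, leading from state $a$ to state $a'$ on input $b$, attach the map
$$
F(y)=d(y-ae_0)-b+a'e_0 .
$$
Let $p_0=2,p_1,\ldots,p_m$ be the first $r$ primes, and for $y\in\Q^r$ let $p^y$ be the positive real number $\prod p_i^{y_i}$. Let $\cG$ be generated by the monomials $p^{F(0)}z^d$. The steps from the safe state supply the coefficients $1/p_i$, so $\cG$ has rank $r$. In the basis $p_0,\ldots,p_m$, the maps $F$ are those of Section~\ref{sec:struct}. Let $A$ be the corresponding compact set.

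Let $a$ be a state and $x\in[0,1)^r$. If the automaton moves from $a$ to $a'$ on the first digit of $x$, the attached map sends $ae_0+x$ to $a'e_0+\{dx\}$. So by Lemma~\ref{lem:struct}, $ae_0+x\in A$ whenever the automaton, started at $a$, never halts on the digits of $x$. We need a partial converse.

\begin{lemma}\label{lem:halt}
Let $a^*$ be a working state. Let $x\in(0,1)^r$ be rational with denominator prime to $d$, and suppose all digits of $x_0$ lie in $\{0,2\}$. If the automaton started at $a^*$ halts on the digits of $x$, then $a^*e_0+x\notin A$.
\end{lemma}

\begin{proof}
Let $U$ be the union of $[0,\frac32]$ and the intervals $[a-\frac14,a+\frac32]$ for $a=4,8,\ldots,\Sigma$. If $y_0\in U$ and $F$ is attached to $(a,b,a')$, then
$$
F^{-1}(y)_0-a=(y_0-a'+b_0)/d\in[-\tfrac14,\tfrac32].
$$
This number is non-negative if $a=0$, as then $a'=0$. So each $F^{-1}$ maps $U\times[0,1]^m$ into itself, and $A\subset U\times[0,1]^m$.

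Suppose $y=a^*e_0+x\in A$, and choose a step $(a,b,a')$ with $F(y)\in A$. If $a\ne a^*$, then $|F(y)_0|\ge3d-\Sigma>\Sigma+2$, which is impossible. So $a=a^*$ and
$$
F(y)=a'e_0+\{dx\}+(b^*-b),
$$
where $b^*$ is the first digit of $x$. As $\{dx\}\in(0,1)^r$, we must have $b_i=b_i^*$ for $i\ge1$. Also $0<\{dx_0\}\le2/(d-1)<\frac14$. If $b_0\ge3$, then $a'=0$ and $F(y)_0<0$. If $b_0\in\{0,2\}$ differs from $b_0^*$, then $F(y)_0\in(2,\frac94)+4\Z$, which is disjoint from $U$. Hence $b=b^*$.

Thus the automaton does not halt on the first digit, $a'$ is a working state, and $a'e_0+\{dx\}\in A$. The argument can be repeated indefinitely, so the automaton never halts.
\end{proof}

\subsection*{An input with a long halting time}

Let $\ell$ be a large integer, and put $T_0=k\ell$. For $1\le i\le m$ define integers $t_i$ and $T_i$ by
$$
d^{T_{i-1}}<3^{t_i}<3d^{T_{i-1}},\qquad T_i=\operatorname{lcm}(T_{i-1},3^{t_i-1}).
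$$
Define $x\in(0,1)^r$ by
$$
x_0=\frac2{d^\ell-1},\qquad x_i=\frac{d^{T_{i-1}}}{3^{t_i}}\quad(1\le i\le m).
$$
The $t_i$ are non-decreasing, so $D=(d^\ell-1)3^{t_m}$ is a common denominator of $x$. It is prime to $d$.

Run the automaton on the digits of $x$ from the initial state $a^*$. We claim that, until it halts, bell $i$ rings exactly at the multiples of $T_i$. The digit of $x_0$ is $2$ at multiples of $\ell$ and $0$ elsewhere, which gives the claim for $i=0$. Assume it for $i-1$. Then bell $i$ can ring only at times $jT_{i-1}$, and it does so exactly when the last $T_{i-1}$ digits read from $x_i$ all vanish. This means that
$$
\{d^{jT_{i-1}}/3^{t_i}\}<d^{-T_{i-1}},
$$
that is, the least positive residue of $d^{jT_{i-1}}$ modulo $3^{t_i}$ is less than $3^{t_i}d^{-T_{i-1}}\in(1,3)$. The residue is $1$ modulo $3$, so this holds exactly when it equals $1$. Equivalently $3^{t_i-1}\mid jT_{i-1}$, and the claim follows.

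So the automaton halts at time $T=T_m$. By Lemmas~\ref{lem:struct} and~\ref{lem:halt}, the point
$$
\beta=p^{a^*e_0+x}
$$
is not preperiodic. Its degree is at most $D$, since $\beta^D\in\Q$.

For each $i\ge1$ we have $\log(d^{T_i})>3T_i\ge3^{t_i}>d^{T_{i-1}}$. Also $D>d^{T_{m-1}}$. Hence $\log^{(m-1)}D\ge d^{T_0}=d^{k\ell}$, and so
\begin{equation}\label{eq:T}
T\log d>3^{t_m}>\frac D{d^\ell}\ge\frac D{(\log^{(r-2)}D)^{1/k}}.
\end{equation}

\subsection*{The integral points}

Let $n$ be a multiple of $D$ with $d^T/6\le n\le d^T/3$, and put $\alpha_n=2^{1/n}\beta$. We have
$$
\frac3d\le\{d^{T-1}x_0\}+\frac{d^{T-1}}n\le\frac2{d-1}+\frac6d<1 .
$$
So $x+e_0/n$ lies in $[0,1)^r$, its first $T-1$ digits are those of $x$, and its $T$-th digit has $b_0\ge3$. On this input the automaton enters the safe state at time $T$ and never halts. Thus $\alpha_n$ is preperiodic.

Let $\alpha'$ and $\beta'$ be any conjugates of $\alpha_n$ and $\beta$. They are units outside $S$, and $(\alpha'/\beta')^n=2$, because $\beta^n$ and $\alpha_n^n=2\beta^n$ are rational. If they had the same reduction at a place not above $S$, then $2=1$ in the residue field, which is absurd. So $\alpha_n$ is $S$-integral relative to $\beta$.

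All conjugates of $\alpha_n$ have complex absolute value $\alpha_n$, so different $n$ give different Galois orbits. There are at least $d^T/(6D)-1$ admissible $n$. By \eqref{eq:T}, and since $1/k<\min(1,\eps)$, this exceeds $\exp\big(D/(\log^{(r-2)}D)^\eps\big)$ once $\ell$ is large. As $D\to\infty$ with $\ell$, the theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{AD} F. Amoroso and S. David, \textit{Le probl\`eme de Lehmer en dimension sup\'erieure}, J. Reine Angew. Math. \textbf{513} (1999), 145--179.

\bibitem{ADv} F. Amoroso and R. Dvornicich, \textit{A lower bound for the height in abelian extensions}, J. Number Theory \textbf{80} (2000), 260--272.

\bibitem{AV} F. Amoroso and E. Viada, \textit{Small points on rational subvarieties of tori}, Comment. Math. Helv. \textbf{87} (2012), 355--383.

\bibitem{BIR} M. Baker, S. Ih and R. Rumely, \textit{A finiteness property of torsion points}, Algebra Number Theory \textbf{2} (2008), 217--248.

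\bibitem{BGH} Yu. Bilu, S. Gun and H. Hong, \textit{Uniform explicit Stewart's theorem on prime factors of linear recurrences}, arXiv:2108.09857.

\bibitem{Ca} J. W. S. Cassels, \textit{An introduction to the geometry of numbers}, Springer, Berlin, 1959.

\bibitem{Du} S. Dube, \textit{Undecidable problems in fractal geometry}, Complex Systems \textbf{7} (1993), 423--444.

\bibitem{FS} L. Fishman and D. Simmons, \textit{Intrinsic approximation for fractals defined by rational iterated function systems: Mahler's research suggestion}, arXiv:1208.2089.

\bibitem{GI} D. Grant and S. Ih, \textit{Integral division points on curves}, Compositio Math. \textbf{149} (2013), 2011--2035.

\bibitem{HI} P. Habegger and S. Ih, \textit{Distribution of integral division points on the algebraic torus}, Trans. Amer. Math. Soc. \textbf{371} (2019), 357--386.

\bibitem{Hu} J. E. Hutchinson, \textit{Fractals and self-similarity}, Indiana Univ. Math. J. \textbf{30} (1981), 713--747.

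\bibitem{Ko} N. M. Korobov, \textit{On the distribution of digits in periodic fractions}, Math. USSR-Sb. \textbf{18} (1972), 659--676.

\bibitem{Mat} E. M. Matveev, \textit{An explicit lower bound for a homogeneous rational linear form in logarithms of algebraic numbers II}, Izv. Math. \textbf{64} (2000), 1217--1269.

\bibitem{PR} R. Padhy and S. S. Rout, \textit{Uniform bounds on $S$-integral points in backward orbits}, arXiv:2601.20264.

\bibitem{Sca} T. Scanlon, \textit{$p$-adic distance from torsion points of semi-abelian varieties}, J. Reine Angew. Math. \textbf{499} (1998), 225--236.

\bibitem{Sch} A. Schinzel, \textit{Abelian binomials, power residues and exponential congruences}, Acta Arith. \textbf{32} (1977), 245--274.

\bibitem{Schl} J. Schleischitz, \textit{On intrinsic and extrinsic rational approximation to Cantor sets}, arXiv:1812.10689.

\bibitem{Yap} J. W. Yap, \textit{Uniform bounds on $S$-integral torsion points for $\mathbb{G}_m$ and elliptic curves}, arXiv:2302.01562.

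\bibitem{Young} M. Young, \textit{$S$-integral preperiodic points for monomial semigroups over number fields}, arXiv:2402.13713.

\bibitem{Yu} K. Yu, \textit{$p$-adic logarithmic forms and a problem of Erd\H{o}s}, Acta Math. \textbf{211} (2013), 315--382.

\end{thebibliography}

\end{document}
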